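\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}
\title[Symplectic symmetries without equivariant gauge theory]
{Symplectic symmetries of $4$-manifolds without equivariant gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Chen and Kwasik on the fixed points
of a symplectic $\Z_p$-action, trivial on rational second cohomology, on a
minimal symplectic $4$-manifold with $c_1^2=0$ and $b_2^+\geq 2$. Fixed
surfaces are allowed. Equivariant Seiberg--Witten theory is replaced by the
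ordinary theorem of Taubes, applied to a resolution of the quotient. The local
representations are then found by counting zeros modulo $p$.
\end{abstract}

\maketitle

\section{Introduction}

Index theorems give equations for the fixed points of a periodic map of a
$4$-manifold, but these equations usually have a great many solutions. Chen
and Kwasik \cite{CK} discovered that an invariant symplectic form can cut the
possibilities down to a short list. Their proof rests on an equivariant
version of Seiberg--Witten--Taubes theory, followed by a long study of group
actions near configurations of pseudoholomorphic curves. The aim of this paper
is to remove the first ingredient and to reduce the second to a few elementary
steps.

Throughout, $(M,\omega)$ is a closed connected symplectic $4$-manifold with
canonical class $K$. It is {\it minimal} if it contains no embedded symplectic
sphere of square $-1$. The group $G=\Z_p$, with $p$ prime and generator $g$,
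acts nontrivially on $M$ and preserves $\omega$. An almost complex structure
$J$ is {\it admissible} if it is $G$-invariant and $\omega$-compatible. At a
point $x$ of the fixed-point set $M^G$, the generator acts on $(T_xM,J)$ with
eigenvalues $\mu^a,\mu^b$, where $\mu=\exp(2\pi i/p)$. We call $a,b\in\Z_p$
the {\it weights} at $x$, and put
$$
d(x)=a+b\in\Z_p .
$$
Thus $d(x)=0$ means that the local representation lies in $SL_2(\C)$. The
weights do not depend on $J$ and are not both zero. If neither is zero, $x$ is
isolated in $M^G$. Otherwise $x$ lies on a fixed surface, which is
$J$-holomorphic, and $d(x)\neq0$.

A {\it canonical divisor} for $J$ is a finite, possibly empty, sum
$D=\sum n_iC_i$ of distinct irreducible closed $J$-holomorphic curves, with
integers $n_i>0$, whose integral homology class is Poincar\'e dual to $K$. Its
support is $|D|=\bigcup C_i$. The first statement is the one for which
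\cite{CK} needs equivariant gauge theory (it is Lemma 3.1 there).

\vspace{3mm}

\noindent{\bf Theorem A:}\hspace{2mm}{\em
Suppose $b_2^+(M/G)\geq2$. Then every admissible $J$ has a canonical divisor
whose support is $G$-invariant and contains all fixed points $x$ with
$d(x)\neq0$.}

\vspace{3mm}

The rigidity theorem of \cite{CK} follows in a few lines.

\vspace{3mm}

\noindent{\bf Corollary A:}\hspace{2mm}{\em
If $K$ is torsion, $b_2^+(M)\geq2$ and $\mathrm{sign}(M)\neq0$, then a
symplectic action of a finite group which is trivial on $H_*(M;\Q)$ is
trivial.}

\vspace{3mm}

Here is the main theorem of \cite{CK} for actions with isolated fixed points.
Its general form, which allows fixed surfaces and describes the curves for
every admissible $J$, is proved below as Theorem \ref{main}.

\vspace{3mm}

\noindent{\bf Theorem B} (Chen--Kwasik){\bf :}\hspace{2mm}{\em
Suppose that $M$ is minimal, $K^2=0$, $b_2^+(M)\geq2$, and $G$ acts trivially
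on $H^2(M;\Q)$. If $M^G$ is finite, it can be partitioned into sets of the
following kinds, where $k\in\Z_p\setminus\{0\}$ depends on the set:
\begin{itemize}
\item[(1)] one point, with weights $(k,-k)$;
\item[(2)] two points, with weights $(2k,3k)$ and $(-k,6k)$, where $p>5$;
\item[(3)] one point with weights $(k,2k)$ and two with $(-k,4k)$, where
$p>3$;
\item[(4)] one point with weights $(k,k)$ and three with $(-k,3k)$, where
$p>3$;
\item[(5)] three points with weights $(k,k)$, where $p=3$.
\end{itemize}}

\vspace{2mm}

\noindent{\bf Remarks:}\hspace{2mm}
(1) All the statements are due to Chen and Kwasik, as is the plan of reading
the fixed points off an invariant canonical divisor. We know of no earlier
proof other than theirs; later work such as \cite{C1} also obtains the divisor
from invariant solutions of the Seiberg--Witten equations. Here it is pulled
back from a resolution of $M/G$. This imitates the classical fact that a
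holomorphic $2$-form on such a resolution lifts to an invariant form.

(2) Resolving the quotient is an old method for complex surfaces (cf.
\cite{Nik}). Symplectic resolutions were constructed by McCarthy and Wolfson
\cite{McW}, by Cavalcanti, Fern\'andez and Mu\~noz \cite{CFM}, and, for all
$4$-orbifolds, by Chen \cite{C2}. The last paper is the closest to this one.
It proposes the resolution as a tool for group actions and studies its Kodaira
dimension, but in the present situation it takes the fixed-point constraints
from the equivariant theory. The case we need is proved in Lemma \ref{res}, by
a gluing in the manner of \cite{CFM}.

(3) In \cite{CK} the weights are found with the help of the list of extended
Dynkin diagrams, the classification of free actions on $T^3$, an orbifold index
formula, equivariant plumbing, and a periodicity argument. None of these is
needed. A count of zeros shows that $d$ takes the same value at the two poles
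of each sphere in the divisor. Along a cycle of spheres the weights therefore
run through $a,a+d,a+2d,\dots$, and one of them vanishes unless $d=0$. Such
progressions are familiar for automorphisms of $K3$ surfaces (cf. \cite{OZ}).
Most of Lemma \ref{shape}, and the idea of reading the weights at a singular
point from its local form, follow \cite{CK}; full proofs are included.

\vspace{2mm}

Section 2 proves Theorem A and its corollary. Section 3 proves the general
fixed-point theorem and deduces Theorem B.

\section{The Proof of Theorem A}

We use three standard facts about pseudoholomorphic curves. None of them
involves a group action.

\vspace{2mm}

\noindent{\bf Fact 1} (Taubes \cite{T1}, \cite[Theorem 1.3]{T2}). On a closed
symplectic $4$-manifold with $b_2^+\geq2$, every compatible almost complex
structure has a canonical divisor.

\vspace{2mm}

\noindent{\bf Fact 2} (\cite{McD,MW}). Distinct irreducible $J$-holomorphic
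curves meet in finitely many points. Each has positive multiplicity, equal to
$1$ exactly at a transverse intersection of smooth points. An irreducible curve
$C$, with its simple parametrization $u:\Sigma\to M$, satisfies the adjunction
formula
$$
C^2+K\cdot C=2\,\mathrm{genus}(\Sigma)-2+2\delta ,
$$
where the integer $\delta\geq0$ vanishes exactly when $C$ is embedded. If
$\delta=1$, there is just one singular point. It is either a node (a transverse
double point) or a cusp, where $u(z)=(z^2,z^3)$ in suitable $C^1$ coordinates
on $\Sigma$ and $M$.

\vspace{2mm}

\noindent{\bf Fact 3} (Gromov compactness, as in \cite[Theorem 1.1]{IS}). Let
$J_\nu\to J$ uniformly on $M$. A sequence of closed $J_\nu$-holomorphic curves
of fixed genus and bounded area has a subsequence which, suitably parametrized
by a fixed surface, converges uniformly to a $J$-holomorphic stable map. In
particular, the homology classes converge, and the images converge in the
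Hausdorff metric.

\vspace{2mm}

The proof has two parts. Part 1 treats structures $J$ which are standard near
$M^G$, and this already suffices for Theorem B. Part 2 passes to an arbitrary
admissible $J$.

\vspace{2mm}

\noindent{\bf Part 1:}\hspace{2mm}
Call an admissible $J$ {\it standard} if each component $Z$ of $M^G$ has a
neighborhood equivariantly biholomorphic to a neighborhood of the zero section
in a holomorphic Hermitian vector bundle $\pi:N\to Z$, with $G$ acting
unitarily on the fibers, and
\begin{equation}\label{model}
\omega=\pi^*\omega_Z+\ddb t,\qquad t=\tfrac12|v|^2,\quad v\in N .
\end{equation}
Here $\omega_Z=\omega|_Z$. If $Z$ is a point, this is just an equivariant
Darboux chart.

\begin{lemma}\label{std}
Every admissible $J$ is a uniform limit of standard ones.
\end{lemma}

\begin{proof}
Let $N$ be the Hermitian normal bundle of $Z$. Since $\dim_\C Z\leq1$, a
unitary connection makes it holomorphic. The two sides of (\ref{model}) agree
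on $TM|_Z=TZ\oplus N$. The equivariant symplectic neighborhood theorem
identifies them near $Z$, by a map whose derivative along $Z$ is the identity
(Moser's vector field vanishes to second order there). This gives a standard
structure $J'$ near $M^G$ which equals $J$ at the points of $M^G$. Interpolate
between the metrics of $J'$ and $J$ by invariant cutoff functions with
shrinking supports, and take the compatible structures given by polar
decomposition.
\end{proof}

Fix a standard $J$. Near $Z$ the quotient $M/G$ is $N/G$, and we replace it by
a complex manifold $R$ over $Z$ as follows.
\begin{itemize}
\item If $Z$ is a surface, let $R=N^{\otimes p}$, which is identified with
$N/G$ by $v\mapsto v^{\otimes p}$. Put $\psi=t^p$.
\item If $Z$ is a point, embed $\C^2/G$ in some $\C^n$ by invariant
polynomials $P=(P_1,\dots,P_n)$. Its singular point can be resolved by blowing
up an ideal $(Q_0,\dots,Q_m)$ supported at that point \cite{H}. Let
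$R\subset\C^n\times\P^m$ be this blowup. Put $\psi=|P|^2+\log|Q|^2$, a
potential for the product K\"ahler form.
\end{itemize}
In both cases $\ddb\psi$ extends smoothly from $(N\setminus Z)/G$ to $R$, and
is positive on the fibers of $R\to Z$. These replacements turn $M/G$ into a
closed almost complex $4$-manifold $(X,J_X)$.

\begin{lemma}\label{res}
$J_X$ is compatible with a symplectic form, and $b_2^+(X)\geq b_2^+(M/G)$.
\end{lemma}

\begin{proof}
Choose $r>0$ so that the sets $\{t\leq3r\}$ lie in disjoint model
neighborhoods. Let $\rho(t)$ be smooth and convex, constant near $0$, and equal
to $t$ for $t\geq r$, so that $0\leq\rho'\leq1$. Let $\beta(t)$ be smooth,
equal to $1$ for $t\leq r$ and to $0$ for $t\geq2r$. In each model put
$$
\omega_0=\pi^*\omega_Z+\ddb\rho(t)
=(1-\rho')\,\pi^*\omega_Z+\rho'\omega+\rho''\,i\partial t\wedge\bar\partial t,
\qquad \eta=\ddb(\beta\psi).
$$
Near $t=0$ we have $\omega_0=\pi^*\omega_Z$, so both forms are smooth on $R$.
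Extended by $\omega$ and by $0$ respectively, they are closed $(1,1)$-forms on
$X$. The formula shows that $\omega_0(\xi,J_X\xi)\geq0$. If equality holds and
$\xi\neq0$, then $\rho'=0$ and $\xi$ is tangent to a fiber; there $\beta=1$,
so $\eta(\xi,J_X\xi)>0$. By compactness of the unit tangent bundle,
$\omega_0+\epsilon\eta$ is positive for small $\epsilon>0$.

The map $X\to M/G$ has degree one, so it pulls a positive definite subspace of
$H^2(M/G;\R)$ back to one of the same dimension.
\end{proof}

By Fact 1, $X$ has a canonical divisor $D_X$. Let $M'$ be $M$ minus the
isolated fixed points, let $Y$ be the sum of the fixed surfaces, and let
$f:M'\to X$ be the quotient map. It is pseudoholomorphic, it is a local
diffeomorphism off $Y$, and along $Y$ it has the form
$(z_1,z_2)\mapsto(z_1,z_2^p)$. Its complex Jacobian shows that
$K=f^*K_X+(p-1)Y$ on $M'$. Hence
$$
D=f^*D_X+(p-1)Y
$$
is an invariant divisor on $M'$, with nonnegative coefficients, dual to $K$.

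Near $M^G$ the structure $J$ is integrable, so $D$ is an ordinary analytic
divisor there. By the Remmert--Stein theorem, an analytic curve in a punctured
ball of $\C^2$ has analytic closure in the ball. Thus $D$ closes up to a finite
sum of closed $J$-holomorphic curves in $M$. Since $H^2(M;\Z)=H^2(M';\Z)$, it
is a canonical divisor.

The support $|D|$ contains $Y$. Let $x$ be an isolated fixed point outside
$|D|$, and let $S$ be a small round sphere about $x$. The lens space $f(S)=S/G$
misses $|D_X|$, so $K_X$ restricts to zero in $H^2(S/G;\Z)$. But on $S/G$ the
canonical bundle is the flat bundle of the character $g\mapsto\mu^{-d(x)}$, and
the first Chern class identifies the characters of $G$ with $H^2(S/G;\Z)$.
Therefore $d(x)=0$. This proves Theorem A for standard $J$.

\vspace{2mm}

\noindent{\bf Part 2:}\hspace{2mm}
Let $J$ be admissible. Take standard $J_\nu\to J$ by Lemma \ref{std}, and
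divisors $D_\nu$ from Part 1. Each curve $C$ in $D_\nu$ has area
$\omega\cdot C\leq\omega\cdot K$. For any closed $2$-form $\alpha$ we have
$|\alpha\cdot C|\leq c_\alpha\,\omega\cdot C$, with $c_\alpha$ independent of
$C$ and $\nu$. So only finitely many classes in $H_2(M;\Z)$ occur. It follows
that the areas are bounded away from zero and, by adjunction, that the genera
are bounded.

After passing to a subsequence, the number of curves in $D_\nu$, their
multiplicities and their genera are constant. Fact 3 then gives a canonical
divisor $D$ for $J$ whose support is the Hausdorff limit of the sets $|D_\nu|$.
This limit is invariant and contains every fixed point with $d\neq0$. Theorem A
is proved. \hfill$\Box$

\vspace{3mm}

\noindent{\bf Proof of Corollary A}

\vspace{2mm}

If the action is nontrivial, some diffeomorphism in it generates a group
$G=\Z_p$. The divisor of Theorem A has area $\omega\cdot K=0$, so it is empty.
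Every fixed point $x$ is thus isolated, with weights $(a_x,-a_x)$. The
Lefschetz formula and the $G$-signature theorem \cite{AS} read
$$
\chi(M)=|M^G|\geq0,\qquad
\mathrm{sign}(M)=\sum_{x\in M^G}\cot^2(\pi a_x/p)\geq0 .
$$
As $2\chi(M)+3\,\mathrm{sign}(M)=K^2=0$, the signature vanishes, a
contradiction. \hfill$\Box$

\section{Fixed points of $\Z_p$-actions when $c_1^2=0$}

The following statement combines Theorem 3.2 of \cite{CK} with the refinements
in Proposition 3.7 there. (The rotation numbers of that proposition are our
weights divided by the weight of $g$ on the parametrizing surface.)

\begin{theorem}\label{main}
Suppose that $M$ is minimal, $K^2=0$, $b_2^+(M)\geq2$, and $G$ acts trivially
on $H^2(M;\Q)$. Every admissible $J$ has a canonical divisor $D$, with
invariant support, for which the following hold.
\begin{itemize}
\item[(1)] Each fixed point outside $|D|$ is isolated and has $d=0$.
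\item[(2)] Each connected component $\Lambda$ of $|D|$ is one of:
\begin{itemize}
\item[(I)] an embedded torus of square $0$;
\item[(II)] a sphere of square $0$ with one cusp;
\item[(III)] a sphere of square $0$ with one node;
\item[(IV)] two embedded $(-2)$-spheres meeting at one point, with
multiplicity $2$;
\item[(V)] a union of embedded $(-2)$-spheres meeting transversely.
\end{itemize}
\item[(3)] If $\Lambda$ meets $M^G$, then $\Lambda\cap M^G$ is as follows,
according to the type of $\Lambda$. Here $k\neq0$, and all points listed are
isolated in $M^G$.
\begin{itemize}
\item[(I)] All of $\Lambda$; or four points with weights $(1,1)$, and $p=2$;
or three points, all with weights $(k,k)$ or all with $(k,2k)$, and $p=3$.
\item[(II)] The cusp, with weights $(2k,3k)$, and one point with $(-k,6k)$.
Here $p\geq5$.
\item[(III)] The node, with weights $(k,-k)$.
\item[(IV)] The common point, with weights $(k,2k)$, and one more point on
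each sphere, with $(-k,4k)$. Here $p\geq3$.
\item[(V)] One of three cases occurs.

{\em(a)} Some sphere lies in $M^G$. If the dual graph of $\Lambda$ is
$\tilde A_n$, then $n\equiv-1$, and if it is $\tilde D_n$, then
$n\equiv4\pmod p$.

{\em(b)} $\Lambda$ is a cycle of spheres, and its fixed points are isolated
with $d=0$. They are exactly the nodes, except that for $p=2$ a cycle of two
spheres may have its nodes exchanged and contain four fixed points.

{\em(c)} $\Lambda$ consists of three spheres through one point, which has
weights $(k,k)$. Each sphere has one more fixed point, with $(-k,3k)$. Here
$p\neq3$.
\end{itemize}
\end{itemize}
\end{theorem}

Since $H^2(M/G;\R)=H^2(M;\R)^G=H^2(M;\R)$, Theorem A applies. Let
$D=\sum n_iC_i$ be the divisor it provides. Then (1) holds. We first find the
shape of $|D|$, and then the weights.

\begin{lemma}\label{shape}
We have $K\cdot C_i=0$ for all $i$, and {\em(2)} holds. A component of type V
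either has only nodes, or consists of three spheres meeting only at one common
point. If $\Lambda$ meets $M^G$, each curve in $\Lambda$ is invariant.
\end{lemma}

\begin{proof}
Positivity of intersections gives $n_iC_i^2\leq K\cdot C_i$. If
$K\cdot C_i<0$, adjunction then makes $C_i$ an embedded $(-1)$-sphere, which is
excluded. So all $K\cdot C_i\geq0$, and they vanish because
$\sum n_iK\cdot C_i=K^2=0$.

If $\Lambda$ is a single curve $C$, then $D\cdot C=0$ gives $C^2=0$. Hence
$\mathrm{genus}(\Sigma)+\delta=1$, and $\Lambda$ has type I, II or III.
Otherwise $D\cdot C_i=0$ gives $C_i^2<0$ for each $C_i\subset\Lambda$. By
adjunction $C_i$ is an embedded $(-2)$-sphere, and so
\begin{equation}\label{bal}
2n_i=\sum_{j\neq i}n_j\,C_i\cdot C_j .
\end{equation}
If $C_1\cdot C_2\geq2$, add (\ref{bal}) for $i=1,2$. This shows that
$C_1\cdot C_2=2$ and $\Lambda=C_1\cup C_2$, so the type is IV or V. In the
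remaining case any two curves meet at most once, transversely. If $C_1,C_2,C_3$
share a point, adding (\ref{bal}) for $i=1,2,3$ shows in the same way that
$\Lambda=C_1\cup C_2\cup C_3$.

A component which meets $M^G$ is invariant. If one of its curves had
$gC\neq C$, it would be a $(-2)$-sphere, and $0\leq gC\cdot C=C^2=-2$.
\end{proof}

From now on $\Lambda$ meets $M^G$. Every fixed surface lies in $|D|$, and so is
one of the $C_i$. This has a consequence which we use repeatedly:
\begin{itemize}
\item[($*$)] If no curve of $\Lambda$ lies in $M^G$, then both weights are
nonzero at every fixed point in $\Lambda$.
\end{itemize}
Note also that a singular curve cannot lie in the submanifold $M^G$.

Let $C\subset\Lambda$ be a curve which does not lie in $M^G$. The action lifts
to a nontrivial holomorphic action on its simple parametrization
$u:\Sigma\to M$. For $z\in\Sigma^G$, let $k_z\neq0$ be the weight of $g$ on
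$T_z\Sigma$.

\begin{lemma}\label{count}
$\sum_{z\in\Sigma^G}d(u(z))/k_z=0$ in $\Z_p$.
\end{lemma}

\begin{proof}
The equivariant line bundle $u^*\det_\C TM$ has degree $-K\cdot C=0$, and has
weight $d(u(z))$ at $z$. Choose integers $m_z\geq0$ congruent to $d(u(z))/k_z$.
Near $z$, in a coordinate $\zeta$ and a trivialization which make the action
linear, $\zeta^{m_z}$ is an equivariant section. The action is free off
$\Sigma^G$, so these local sections extend to an equivariant section whose
other zeros are transverse. Those zeros come in orbits of $p$ points of equal
sign. Hence $\sum m_z\equiv0\pmod p$.
\end{proof}

If $\Sigma$ is a sphere, $g$ rotates it about two {\it poles}, with weights $k$
and $-k$. By the lemma, $d$ has the same value at both. If $u$ is immersed at
the second pole, then $-k$ is one of the weights of $M$ there, and so
\begin{equation}\label{pole}
\text{the weights at the second pole are }(-k,\;k+d).
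\end{equation}
With $k=0$, this rule also holds for any two points of a sphere in $M^G$.

\begin{proof}[Proof of Theorem \ref{main}(3)] There are three cases.

\vspace{2mm}

{\it Case 1: a torus.} Suppose $\Lambda\not\subset M^G$. Taking a fixed point
as origin, $g$ is multiplication by some $\mu^k\neq1$ on an elliptic curve. Its
trace $\mu^k+\mu^{-k}$ on the lattice is an integer, so $p=2$ or $3$. There are
$|1-\mu^k|^2=4$ or $3$ fixed points respectively. Their weights are $(k,b_j)$,
with $b_j\neq0$ by ($*$). This settles $p=2$. For $p=3$, Lemma \ref{count}
gives $b_1+b_2+b_3=0$. As each $b_j=\pm1$, they are all equal.

\vspace{2mm}

{\it Case 2: a triple point, a tangency or a cusp.} The singular point $x$ of
$\Lambda$ is unique, hence fixed. We compute its weights.

At a triple point, $g$ preserves three complex lines in $T_xM$. So it is a
scalar, and the weights are $(k,k)$.

At a tangency, let the weights be $(k,b)$, with $k$ on the common tangent line.
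In equivariant coordinates in which one sphere is the first axis, the other is
the graph of a function with $h(\mu^kz)=\mu^bh(z)$. The intersection
multiplicity is the winding number of $h$, so $h=z^2e^{\varphi}$ on a small
circle, with $\varphi$ continuous. The function $\varphi(\mu^kz)-\varphi(z)$
has exponential $\mu^{b-2k}$, so it is constant, and its mean is zero. Hence
$b=2k$. In these two cases $k\neq0$, because the weights are not both zero.

At a cusp $x=u(0)$, choose coordinates with $g$ linear, $J(0)=i$ and
$u(\mu^kz)=gu(z)$, where $k\neq0$. The $C^1$ model in Fact 2 shows that
$|u(z)|$ is comparable to $|z|^2$, and that $|u(z)-u(-z)|\geq c|z|^3$ for some
$c>0$. Since $u$ is smooth and $\bar\partial u=O(|u||du|)=O(|z|^3)$, it follows
that
$$
u(z)=vz^2+wz^3+O(|z|^4),\qquad v,w\in\C^2\setminus\{0\}.
$$
By equivariance $v$ and $w$ are eigenvectors of $g$, with the distinct weights
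$2k$ and $3k$.

Thus $d=2k$, $3k$ or $5k$ respectively, and in each case every sphere of
$\Lambda$ is rotated with weight $k$ at $x$. By (\ref{pole}) its other pole has
weights $(-k,3k)$, $(-k,4k)$ or $(-k,6k)$. Now ($*$) gives $p\neq3$, $p\geq3$
or $p\geq5$. This proves V(c), IV and II.

\vspace{2mm}

{\it Case 3: only nodes.} Suppose first that some node is not fixed. Each curve
is invariant, so two spheres meet twice and $g$ exchanges the two points. As in
Lemma \ref{shape}, these spheres make up $\Lambda$. Then $p=2$, and the four
poles have weights $(1,1)$ by ($*$). This is the exception in V(b).

Now let all nodes be fixed. Each branch at a node is invariant. This is clear
in type V. In type III an exchange of branches would force $p=2$, but then
$g=-1$ on the tangent space by ($*$), and this preserves both tangent lines. So
on a sphere not in $M^G$, the points over nodes are poles. Hence $d$ is
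constant on $\Lambda\cap M^G$, and (\ref{pole}) becomes a rule for walking in
$\Lambda$:
\begin{quote}
If we leave a node along a branch of weight $a$ and cross that sphere to the
next node, then the other branch there has weight $a+d$.
\end{quote}

Suppose no sphere lies in $M^G$. We claim that $\Lambda$ is a cycle. In type
III it is a cycle of length one. In type V, each $C_j\subset\Lambda$ contains
$e_j\leq2$ nodes, and the sum of (\ref{bal}) over $\Lambda$ reads
$\sum n_j(2-e_j)=0$, so every $e_j=2$. Thus the fixed points in $\Lambda$ are
exactly the nodes, and the walk can be continued forever. By ($*$), none of
$a,a+d,a+2d,\dots$ is zero. Since $p$ is prime, $d=0$. This proves III and
V(b).

Finally, suppose some sphere lies in $M^G$, so that $d\neq0$. The graph
$\tilde A_n$ is a cycle of $n+1$ spheres, and walking once around it gives
$(n+1)d=0$. For $\tilde D_4$ there is nothing to prove. In $\tilde D_n$ with
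$n>4$, two spheres contain three nodes each, and so lie in $M^G$. The walk from
one to the other passes $n-4$ nodes, and it starts and ends with weight $0$.
Hence $(n-4)d=0$. This proves V(a).
\end{proof}

\noindent{\bf Proof of Theorem B}

\vspace{2mm}

Each fixed point with $d=0$ is a set of kind (1). Group the other fixed points
by the component of $|D|$ which contains them. By Theorem \ref{main}, $d$ is
constant on the fixed points of each component. A cusp has $d=5k$ and $p\geq5$,
a tangency has $d=3k$ and $p\geq3$, and a triple point has $d=2k$ and $p\neq3$.
When $d\neq0$, these give kinds (2), (3) and (4), with $p>5$, $p>3$ and $p>3$.
The only other possibility with $d\neq0$ is a torus with $p=3$ and weights
$(k,k)$, which gives kind (5). \hfill$\Box$

\end{document}
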